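\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\embolden}[1]{\textbf{#1}}

\begin{document}

\title{Round Cylinders and the Symmetric Gaussian Isoperimetric Problem in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subseteq\R^{n}$ satisfy $\Omega=-\Omega$. Using Viana's theorem on isoperimetric regions in real projective space, we show that, in every dimension and for every Gaussian volume, the least Gaussian surface area of such a set is attained by a round cylinder $B^{k}_{r}\times\R^{n-k}$ or by its complement. We identify $k$, and we prove uniqueness except at the finitely many volumes where $k$ changes. At volume $1/2$ the minimizers are the centered ball and its complement. This answers Barthe's question from 2001, subject to a reservation about the proof of Viana's theorem which is explained in the introduction. The two main steps do not use that theorem. First, the min-max width of Gaussian space among symmetric sets is attained by the round sphere. Second, if a centered ball is a minimizer, then so is every smaller centered ball of volume at least $1/2$.
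\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Half spaces have the least Gaussian surface area among sets of a given Gaussian volume \cite{ST74,Bor75}. Barthe \cite{Bar01} asked what replaces them when the competitors must be symmetric. The expected answer, formulated in \cite{Hei17,Hei22} following Morgan, is a round cylinder $B_{r}^{k}\times\R^{n-k}$ or its complement, with $k$ depending on the volume.

La Manna \cite{LM19} determined which balls are local minimizers. Barchiesi and Julin \cite{BJ20} proved that slabs are optimal for volumes near $1$. Heilman \cite{Hei22} showed that if $\Omega\times\R$ is a minimizer, then $\Omega$ or its complement is convex. Recently Barchiesi, Cagnetti and Julin \cite{BCJ26} found a rearrangement for coordinate-wise symmetric sets, and Milman \cite{Mil26} solved the problem in the plane. One difficulty is the abundance of critical points. There are non-round convex ones \cite{Cha17,CLW22} as well as non-convex ones \cite{CLW24}.

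On the sphere, the corresponding problem is the isoperimetric problem in real projective space, whose solution was published by Viana \cite{Via23}. Projecting a sphere of large dimension to $\R^{n}$, as in \cite{ST74,Bor75}, bounds the Gaussian surface area from below by that of the best cylinder of \emph{any} dimension. This bound forgets $n$. It is not sharp on an interval of volumes around $1/2$, where the best cylinder does not fit in $\R^{n}$. Most of this paper is about that interval.

\subsection{Touching the Profile of a Cylinder}

We do not classify the stable critical points. Instead, we consider a set at which the surface area, as a function of volume, is touched from below by a rescaled profile of a round cylinder. The use of such barriers goes back to \cite{BP86}. The touching gives a bound on the second variation which is strong enough to run Heilman's convexity argument without a factor of $\R$.

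We then estimate the average of the support function $u=\langle x,N\rangle$ in two ways. The second variation bounds it from above. A new monotonicity formula for the dilates of the set (Lemma \ref{dilation}) bounds it from below. The two bounds agree, and this forces $u$ to be constant.

\subsection{Volume One Half}

The conjectured profile has a corner at volume $1/2$, where the ball and its complement exchange roles. A barrier gives no second order information at a corner, so a non-convex minimizer could hide there. We exclude it topologically. If a set had less surface area than the ball, then the absence of touching points would let us deform it both to $\emptyset$ and to $\R^{n}$ through sets of small surface area. The Allen--Cahn min-max method \cite{HT00,TW12,Gua18} would then produce a symmetric self-shrinker of index at most one, with less area than the round one. The ideas of Colding and Minicozzi \cite{CM12}, in the forms given by Zhu \cite{Zhu20} and Heilman \cite{Hei22}, show that no such shrinker exists. Min-max methods for the Gaussian area in $\R^{3}$ were developed by Ketover and Zhou \cite{KZ18}.

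\subsection{Dependence on Viana's Theorem and Remaining Questions}\label{caveat}

Viana's theorem (Theorem \ref{viana} below) is used once, as a black box, in Section \ref{secmain}. We were not able to verify its proof. In the arXiv version of \cite{Via23}, the only one we have seen, a lemma asserts that critical points of an auxiliary function $F$ give test fields of mean zero. Its case $\beta_{0}=0$ replaces an orthogonal map $\varphi_{0}$ by an arbitrary one, and we do not see why criticality permits this. A formal expansion near the two-lobed Delaunay tori suggests that this step needs a real repair.

A reader who shares this reservation should read Theorem \ref{main} as an implication: the isoperimetric statement in projective space implies the Gaussian conjecture in every dimension. Theorems \ref{prop}, \ref{width} and \ref{order} do not depend on \cite{Via23}.

We leave one further question open. At a volume where two cylinders tie, we determine the minimum, but we do not exclude additional minimizers.

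\section{Statement of Results}

Let $\gamma(x)=(2\pi)^{-n/2}e^{-|x|^{2}/2}$ for $x\in\R^{n}$. The Gaussian volume and the Gaussian surface area of a measurable set $\Omega$ are
$$V(\Omega)=\int_{\Omega}\gamma(x)\,\d x,\qquad P(\Omega)=\int_{\partial^{*}\Omega}\gamma(x)\,\d\mathcal{H}^{n-1}(x),$$
where $\partial^{*}\Omega$ is the reduced boundary, and $P=\infty$ if $\Omega$ does not have locally finite perimeter. (The surface area in \cite{Hei22} is $\sqrt{2\pi}\,P$.) We identify sets that differ by a null set.

\begin{prob}[\embolden{Symmetric Gaussian Problem}, \cite{Bar01}]\label{prob}
For $0<v<1$, find
$$\I_{n}(v)=\inf\{P(\Omega)\colon\Omega\subseteq\R^{n},\ \Omega=-\Omega,\ V(\Omega)=v\},$$
and find the sets attaining it.
\end{prob}

Taking complements shows that $\I_{n}(v)=\I_{n}(1-v)$, so it suffices to consider $v\geq1/2$. For real $k\geq1$ and $r>0$, define
$$f_{k}(r)=\frac{r^{k-1}e^{-r^{2}/2}}{2^{k/2-1}\Gamma(k/2)},\qquad F_{k}(r)=\int_{0}^{r}f_{k},\qquad I_{k}=f_{k}\circ F_{k}^{-1},\qquad c_{k}=\sup f_{k}.$$
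When $k\leq n$ is an integer, $I_{k}(v)$ is the surface area of the cylinder $B_{r}^{k}\times\R^{n-k}$ of volume $v$.

\begin{theorem}[\embolden{Ordering of the Cylinders}]\label{order}
For each integer $k\geq1$, the equation $I_{k}(v)=I_{k+1}(v)$ has exactly one solution $v_{k}\in[1/2,1)$. We have $I_{k}>I_{k+1}$ on $[1/2,v_{k})$ and $I_{k}<I_{k+1}$ on $(v_{k},1)$. Moreover $v_{1}>v_{2}>v_{3}>\cdots>1/2$.
\end{theorem}

Numerically, $v_{1}\approx0.706$, $v_{2}\approx0.646$ and $v_{3}\approx0.618$.

\begin{theorem}[\embolden{Main Theorem}]\label{main}
Let $n\geq1$ and $1/2\leq v<1$. Let $k$ be the smallest element of $\{1,\ldots,n-1\}$ with $v\geq v_{k}$, and let $k=n$ if there is none. Then
$$\I_{n}(v)=I_{k}(v).$$
If $v\notin\{v_{1},\ldots,v_{n-1}\}$, then every minimizer of Problem \ref{prob} is a rotation of the cylinder $B_{r}^{k}\times\R^{n-k}$ of volume $v$ or, when $v=1/2$, the complement of the ball.
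\end{theorem}

Theorem \ref{main} combines Theorem \ref{order} with the following published result and the two theorems after it.

\begin{theorem}[{\cite[Corollary 1.3]{Via23}}]\label{viana}
The isoperimetric regions of a round real projective space are tubular neighborhoods of projective subspaces.
\end{theorem}

\begin{theorem}[\embolden{Propagation}]\label{prop}
Let $n\geq3$ and $1/2<v^{*}<1$. Assume that $\I_{n}(v^{*})=I_{n}(v^{*})$. Then for every $v\in[1/2,v^{*})$, the centered ball of volume $v$ is the only minimizer of Problem \ref{prob}, apart from its complement when $v=1/2$.
\end{theorem}

Let $\X$ be the space of symmetric subsets of $\R^{n}$, with the metric $V(\Omega\,\triangle\,\Omega')$.

\begin{theorem}[\embolden{Symmetric Width}]\label{width}
Let $n\geq3$ and $c<c_{n}$. Then no connected subset of $\{\Omega\in\X\colon P(\Omega)\leq c\}$ contains both $\emptyset$ and $\R^{n}$.
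\end{theorem}

The family of centered balls shows that the constant $c_{n}$ is sharp.

\begin{remark}
Theorem \ref{width} implies that $P(\Omega)\geq c_{n}$ whenever $\partial\Omega$ is a nonempty smooth properly embedded self-shrinker and $\Omega=-\Omega$. Indeed, the parallel set of $\Omega$ at signed distance $t$ has surface area at most $e^{-t^{2}/2}P(\Omega)$, by the area formula and the inequality $1+s\leq e^{s}$. For compact shrinkers this bound holds without symmetry \cite{CIMW13}.
\end{remark}

\section{Preliminaries}

Throughout, $m=n-1$. The functional $P$ is lower semicontinuous on $\X$, and its sublevel sets are compact. This follows from local compactness in $BV$ and the tightness of the Gaussian measure. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and we put $J=\varphi\circ\Phi^{-1}$.

\subsection{Round Cylinders}

Let $v=F_{k}(r)$ and $\mu=r-(k-1)/r$. Differentiating gives
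\begin{equation}\label{ode}
I_{k}'(v)=-\mu,\qquad I_{k}(v)I_{k}''(v)=-1-\frac{k-1}{r^{2}}=-\Big(2-\frac{\mu}{r}\Big).
\end{equation}
In particular, $I_{k}$ is strictly concave. If $\mu>0$, then
\begin{equation}\label{tail}
\frac{1-v}{I_{k}(v)}=h_{\mu}(r),
\end{equation}
where, for $r\geq\mu$,
\begin{equation}\label{hdef}
\begin{aligned}
h_{\mu}(r)&=\int_{0}^{\infty}\Big(1+\frac{s}{r}\Big)^{r(r-\mu)}e^{-rs-s^{2}/2}\,\d s\\
&=\int_{0}^{\infty}\exp\Big(-\mu s-s^{2}+\int_{0}^{s}\frac{\sigma(\sigma+\mu)}{r+\sigma}\,\d\sigma\Big)\,\d s.
\end{aligned}
\end{equation}
The second formula shows that, for fixed $\mu$, \emph{the function $h_{\mu}$ is convex and strictly decreasing}.

For $k>1$, the maximum of $f_{k}$ is at $\sqrt{k-1}$. Binet's formula for $\log\Gamma(z+1/2)$ gives
\begin{equation}\label{binet}
\log c_{k}=-\frac{1}{2}\log\pi+2\int_{0}^{\infty}\frac{\arctan(2s/(k-1))}{e^{2\pi s}+1}\,\d s.
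\end{equation}
So $c_{k}$ is decreasing in $k$, as shown by Stone \cite{Sto94}, and $c_{k}\leq c_{2}=e^{-1/2}$ for $k\geq2$. We will also use that, for $k\geq1$,
\begin{equation}\label{skew}
F_{k}(\sqrt{k-1})<1/2,\qquad I_{k}(v)\leq I_{k}(1-v)\quad\text{for }v\geq1/2.
\end{equation}
These two facts are proved in Section \ref{secorder}.

\subsection{Submanifold Curvature}

Let $\Sigma$ be a smooth part of $\partial\Omega$, with exterior unit normal $N$. We define
$$A=\nabla N,\qquad H=\mathrm{Tr}\,A,\qquad u=\langle x,N\rangle,\qquad x^{T}=x-uN.$$
Thus $A\geq0$ when $\Omega$ is convex. This is the opposite of the sign convention for $A$ in \cite{Hei22}. We have
\begin{equation}\label{basic}
\nabla u=Ax^{T},\qquad\mathrm{div}_{\Sigma}\,x^{T}=m-uH.
\end{equation}
Let $Lf=\Delta f-\langle x,\nabla f\rangle+f+|A|^{2}f$.

\begin{lemma}[{\cite[Lemma 4.1]{Hei17}}]\label{eig}
If $H=u-\mu$ for a constant $\mu$, then
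$$LA=2A-\mu A^{2},\qquad LH=2H-\mu|A|^{2},\qquad Lu=2u-\mu.$$
\end{lemma}

The last identity follows from the second one and $L1=1+|A|^{2}$.

We write $\E$ for the average over $\Sigma$ with respect to $\gamma\,\d\mathcal{H}^{m}$, and we define
$$Q(f)=\E\big[(1+|A|^{2})f^{2}-|\nabla f|^{2}\big].$$
If $g$ is smooth and $\eta$ is Lipschitz with compact support in $\Sigma$, then integration by parts gives
\begin{equation}\label{ibp}
Q(\eta g^{+})=\E[\eta^{2}g^{+}Lg]-\E[(g^{+})^{2}|\nabla\eta|^{2}],\qquad g^{+}=\max(g,0).
\end{equation}

\section{Variations and Regularity}

From now until the end of Section \ref{secprop}, we assume that $n\geq3$. We call $\Omega\in\X$ a \embolden{local minimizer} if $0<V(\Omega)<1$, $P(\Omega)<\infty$, and $P(E)\geq P(\Omega)$ for all $E\in\X$ near $\Omega$ with $V(E)=V(\Omega)$.

\begin{lemma}[\embolden{Regularity}]\label{reg}
Let $\Omega$ be a local minimizer. Then $\partial\Omega$ is the closure of a smooth hypersurface $\Sigma$. Apart from the origin, the set $Z=\partial\Omega\setminus\Sigma$ has dimension at most $n-8$. There is a constant $\mu$ such that $H=u-\mu$ on $\Sigma$. Locally uniformly in $x$, we have $\mathcal{H}^{m}(\Sigma\cap B_{r}(x))\leq Cr^{m}$ for small $r$.
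\end{lemma}

\begin{proof}
Let $B$ be a small ball not containing the origin. Any modification of $\Omega$ in $B$ can be repeated in $-B$, and the volume can be restored by an odd diffeomorphism supported elsewhere. The cost is at most a constant times the change in volume \cite[Lemma 17.21]{Mag12}. So $\Omega$ is an almost minimizer of perimeter away from the origin, and the standard regularity theory applies \cite[Part III]{Mag12}. The equation for $H$ is the first variation formula. It may be tested with even functions because $H-u$ is even. The area bound follows by comparing $\Omega$ with $\Omega\setminus(B_{r}(x)\cup B_{r}(-x))$.
\end{proof}

The singular set has zero capacity. Indeed, the usual covering argument \cite{MR02}, with a logarithmic cutoff at isolated points when $m=2$, gives even Lipschitz functions $0\leq\eta_{j}\leq1$ with compact support in $\Sigma$ such that
\begin{equation}\label{cutoff}
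\eta_{j}\to1\ \text{ pointwise},\qquad\E[(1+|x|^{2})|\nabla\eta_{j}|^{2}]\to0.
\end{equation}
At infinity, we use a cutoff with gradient $1/R$ on $R\leq|x|\leq2R$. The same construction works when $Z$ contains finitely many exceptional points in place of the origin.

\begin{definition}\label{supp}
Let $\Omega$ be a local minimizer with multiplier $\mu$. Let $\beta$ be a $C^{2}$ function on a nondegenerate interval that contains $V(\Omega)$, possibly as an endpoint. We say that $\beta$ \embolden{supports} $\Omega$ if
$$\beta(V(\Omega))=P(\Omega),\qquad\beta'(V(\Omega))=-\mu,$$
and $P(E)\geq\beta(V(E))$ for all $E\in\X$ near $\Omega$ whose volume lies in the interval.
\end{definition}

If $V(\Omega)$ is an interior point of the interval, then the condition on $\beta'$ follows from the others by the first variation formula.

\begin{lemma}[\embolden{Second Variation}]\label{second}
Suppose $\beta$ supports $\Omega$, and let $\kappa=-(\beta\beta'')(V(\Omega))$. Then every even Lipschitz function $f$ with compact support in $\Sigma$ satisfies
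\begin{equation}\label{stab}
Q(f)\leq\kappa(\E f)^{2}.
\end{equation}
Consequently $1+\E|A|^{2}\leq\kappa$.
\end{lemma}

\begin{proof}
By approximation, we may assume that $f$ is smooth and $\E f\neq0$. Let $\Omega_{s}$ be a symmetric variation with normal velocity $f$. At $s=0$, the standard variation formulas read
$$V'=P\,\E f,\qquad(P+\mu V)'=0,\qquad(P+\mu V)''=-P\,Q(f).$$
The function $P(\Omega_{s})-\beta(V(\Omega_{s}))$ vanishes to first order at $s=0$, and it is nonnegative on at least one side of $s=0$. So its second derivative $-PQ(f)-\beta''P^{2}(\E f)^{2}$ is nonnegative. The last assertion follows by taking $f=\eta_{j}$.
\end{proof}

\section{Supported Sets are Convex}

The test functions in this section are those of \cite{Hei22}; see also \cite{Lee21}. The inequality $\kappa<2$ takes the place of the hypothesis in \cite{Hei22} that $\Omega\times\R$ is a minimizer.

\begin{lemma}\label{convex}
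Suppose $\beta$ supports $\Omega$, with $\mu>0$ and $\kappa<2$. Then $\Omega$ is convex and $\partial\Omega$ is smooth.
\end{lemma}

\begin{proof}
By \eqref{stab}, we have $Q(f)\leq\kappa\,\E f^{2}$ for even $f$.

\textbf{Step 1.} We show that $H\geq0$. Let $g=-H$. Then $Lg\geq2g$ by Lemma \ref{eig}, and $|g|\leq|x|+\mu$. So \eqref{ibp} and \eqref{cutoff} give
$$(2-\kappa)\E[\eta_{j}^{2}(g^{+})^{2}]\leq\E[(g^{+})^{2}|\nabla\eta_{j}|^{2}]\to0.$$
Hence $H\geq0$, that is, $u\geq\mu$.

\textbf{Step 2.} We show that $\partial\Omega$ is smooth. Since $u\leq|x|$, the origin is not in $\partial\Omega$. Near any $x_{0}\in\partial\Omega$ we have $\langle x_{0},N\rangle\geq\mu/2$, so $\Omega$ is locally the subgraph of a Lipschitz function. This function is a weak solution of the prescribed mean curvature equation. It is therefore smooth, by the De Giorgi--Nash theorem and Schauder estimates. Since $u>0$, rays from the origin cross $\partial\Omega$ only in the outward direction. So $\Omega$ contains the origin and is star-shaped.

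\textbf{Step 3.} We show that $A\geq0$. Let $\alpha$ be the negative part of the smallest principal curvature. This function is even, locally Lipschitz and locally semiconvex. At a point where $\alpha>0$, extend a corresponding unit eigenvector $e$ by parallel transport along radial geodesics. Then $-A(e,e)$ touches $\alpha$ from below at that point. So Lemma \ref{eig} gives
$$L\alpha\geq2\alpha+\mu\alpha^{2}\geq2\alpha$$
on $\{\alpha>0\}$, in the barrier sense and hence in the sense of distributions. Let $\eta$ be a radial cutoff equal to $1$ on $B_{R}$, with $|\nabla\eta|\leq1/R$. As in Step 1,
$$(2-\kappa)\E[\eta^{2}\alpha^{2}]\leq R^{-2}\,\E|A|^{2}.$$
The right side tends to zero as $R\to\infty$, by Lemma \ref{second}. Thus $A\geq0$. The closure of $\Omega$ is connected and locally convex, so it is convex.
\end{proof}

\section{Supported Convex Sets are Cylinders}

The next lemma does not use stability. It is an equality for every round cylinder with $\mu>0$.

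\begin{lemma}[\embolden{Dilation Inequality}]\label{dilation}
Let $\Omega$ be a symmetric convex set with nonempty smooth boundary $\Sigma$. Assume that $H=u-\mu$ for a constant $\mu>0$. Then
$$\frac{1-V(\Omega)}{P(\Omega)}\geq\E\,h_{\mu}(u).$$
\end{lemma}

\begin{proof}
Note that $u\geq\mu$, since $H\geq0$. For $t\geq1$ let $w_{t}(x)=t^{m}\gamma(tx)$. Then
$$\frac{\d}{\d t}V(t\Omega)=\int_{\Sigma}u\,w_{t},\qquad\partial_{t}w_{t}=\frac{m-t^{2}|x|^{2}}{t}\,w_{t}.$$
For real $u\geq\mu$ and $t\geq1$, define
\begin{align*}
G(u,t)&=\int_{t}^{\infty}u\Big(\frac{\tau}{t}\Big)^{u(u-\mu)}e^{-(\tau^{2}-t^{2})u^{2}/2}\,\d\tau\\
&=\int_{0}^{\infty}\exp\Big(\int_{0}^{s}\Big[\frac{u(u-\mu)}{tu+\sigma}-tu-\sigma\Big]\d\sigma\Big)\,\d s.
\end{align*}
The second formula comes from the substitution $\tau=t+s/u$. It shows that $G(u,1)=h_{\mu}(u)$ and $0<G\leq\sqrt{\pi/2}$. The first formula shows that
\begin{equation}\label{Gt}
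G_{t}+\frac{u(u-\mu)-t^{2}u^{2}}{t}\,G=-u.
\end{equation}
The derivative in $u$ of the expression in square brackets is
$$\frac{tu^{2}+(2u-\mu)\sigma-t(tu+\sigma)^{2}}{(tu+\sigma)^{2}},$$
which lies in $[-t,0]$ because $t\geq1$. Hence $-t\leq G_{u}\leq0$.

We now regard $G=G(u(x),t)$ as a function on $\Sigma$, and we apply the divergence theorem to the tangent field $Gw_{t}x^{T}$. A convex hypersurface has polynomial area growth, and $|A|\leq H\leq|x|$, so all integrals below converge. By \eqref{basic},
$$\int_{\Sigma}\Big[G\,\big(m-uH-t^{2}|x^{T}|^{2}\big)+G_{u}\,A(x^{T},x^{T})\Big]w_{t}=0.$$
Combining this with $|x|^{2}=u^{2}+|x^{T}|^{2}$, the equation $H=u-\mu$, and \eqref{Gt}, we get
$$\frac{\d}{\d t}\int_{\Sigma}Gw_{t}=\int_{\Sigma}\Big[-u-\frac{G_{u}}{t}A(x^{T},x^{T})\Big]w_{t}\geq-\frac{\d}{\d t}V(t\Omega).$$
So $V(t\Omega)+\int_{\Sigma}Gw_{t}$ is nondecreasing in $t$. As $t\to\infty$, the first term tends to $1$. The second term tends to $0$, since $|x|\geq\mu$ on $\Sigma$. Evaluating at $t=1$ gives $V(\Omega)+P(\Omega)\,\E h_{\mu}(u)\leq1$.
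\end{proof}

For $\theta>0$, define the rescaled profile
$$I_{k,\theta}(v)=\theta\,I_{k}\Big(1-\frac{1-v}{\theta}\Big).$$
This rescaling preserves the three quantities $I'$, $II''$ and $(1-v)/I$.

\begin{theorem}[\embolden{Rigidity}]\label{rigid}
Let $k\geq1$ be an integer and let $\theta>0$. Suppose $I_{k,\theta}$ supports $\Omega$, with $\mu>0$. Then $\theta=1$, and $\Omega$ is a rotation of a cylinder $B_{r}^{k}\times\R^{n-k}$.
\end{theorem}

\begin{proof}
Define $r$ by $F_{k}(r)=1-(1-V(\Omega))/\theta$. By \eqref{ode} and \eqref{tail},
$$\mu=r-\frac{k-1}{r},\qquad\kappa=2-\frac{\mu}{r}<2,\qquad\frac{1-V(\Omega)}{P(\Omega)}=h_{\mu}(r).$$
By Lemma \ref{convex}, $\Omega$ is convex with smooth boundary. Let $\bar{u}=\E u$. Lemma \ref{dilation} and Jensen's inequality give $h_{\mu}(r)\geq h_{\mu}(\bar{u})$. So $\bar{u}\geq r$.

Next we use $\eta_{j}u$ in \eqref{stab}. Since $Lu=2u-\mu$, letting $j\to\infty$ in \eqref{ibp} gives
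$$2\E u^{2}-\mu\bar{u}\leq\Big(2-\frac{\mu}{r}\Big)\bar{u}^{2}.$$
Equivalently,
$$2\,\E(u-\bar{u})^{2}\leq\mu\bar{u}\Big(1-\frac{\bar{u}}{r}\Big).$$
The right side is at most zero. Therefore $u\equiv r$.

After a rotation, a symmetric convex set has the form $K\times\R^{n-j}$ with $K\subseteq\R^{j}$ bounded. The support function of $K$ is constant, so $K=B_{r}^{j}$. Then $(j-1)/r=H=r-\mu=(k-1)/r$, so $j=k$. Finally, $P(\Omega)=f_{k}(r)$ and also $P(\Omega)=\theta f_{k}(r)$, so $\theta=1$.
\end{proof}

\section{The Symmetric Width is Attained by the Sphere}

In this section we prove Theorem \ref{width}. We first state the results that we quote.

Let $W\geq0$ be a smooth double-well potential. It has exactly three critical points, two of which are nondegenerate zeros at $0$ and $1$. Let $\sigma_{W}=\int_{0}^{1}\sqrt{2W}$. The Allen--Cahn energy density of a function $w$ is
$$e_{\epsilon}(w)=\frac{\epsilon}{2}|\nabla w|^{2}+\frac{W(w)}{\epsilon}.$$

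\begin{theorem}[\cite{HT00,TW12}; see \cite{Gua18} for Riemannian metrics]\label{AC}
Let $0\leq w_{j}\leq1$ be critical points of $\int e_{\epsilon_{j}}$ on a Riemannian manifold of dimension $d$, with bounded energy and $\epsilon_{j}\to0$. Along a subsequence, $w_{j}\to1_{E}$ locally in $L^{1}$, and the energy measures converge to $\sigma_{W}$ times the weight of a stationary integral varifold. Its multiplicity is odd almost everywhere on $\partial^{*}E$, and even almost everywhere else. If the $w_{j}$ are stable in an open set $U$, then the support of the varifold in $U$ is a smooth embedded stable minimal hypersurface outside a closed set of dimension at most $d-8$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 0.3 and 0.4]{Zhu20}}]\label{zhu}
Consider an integral $m$-varifold in $\R^{m+1}$ which is stationary for the Gaussian area and has finite Gaussian area. Assume that its regular part is orientable and that its singular set is $\mathcal{H}^{m-1}$-null.
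\begin{enumerate}
\item If $H\geq0$, then it is a minimal cone, or its support is a rotation of $\sqrt{k-1}\,S^{k-1}\times\R^{m+1-k}$ for some $2\leq k\leq m+1$.
\item If it is a minimal cone whose link $M$ is not totally geodesic, then the supremum of $\int_{M}(|A|^{2}\phi^{2}-|\nabla\phi|^{2})/\int_{M}\phi^{2}$, over $\phi$ with compact support in the regular part of $M$, is at least $m-1$.
\end{enumerate}
\end{theorem}

Let $T_{t}$ be the Ornstein--Uhlenbeck semigroup. We also use two inequalities of Bakry and Ledoux \cite{BL96}:
\begin{equation}\label{BL}
|\nabla T_{t}1_{E}|\leq\frac{J(T_{t}1_{E})}{\sqrt{e^{2t}-1}},\qquad\int J(T_{t}1_{E})\,\gamma\,\d x\leq\sqrt{1-e^{-2t}}\,P(E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{width}]
Assume for the sake of contradiction that a connected set $\mathcal{C}\subseteq\{P\leq c\}$ contains $\emptyset$ and $\R^{n}$.

\textbf{Step 1.} We pass from sets to functions. For small $\delta>0$ and $s\in[0,1]$, let
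$$g(s)=J(\delta+(1-2\delta)s)-J(\delta).$$
Since $J$ is concave and symmetric, $0\leq g\leq J$. Extend $g$ smoothly to $\R$, strictly monotone on each side of $[0,1]$ and affine near infinity. Let $W=g^{2}/2$. As $\delta\to0$, we have $\sigma_{W}\to\int_{0}^{1}J=1/(2\sqrt{\pi})$. We fix $\delta$ so that
$$c':=\frac{c}{2\sqrt{\pi}\,\sigma_{W}}<c_{n}.$$
Let $\mathcal{E}_{\epsilon}(w)=\int e_{\epsilon}(w)\gamma\,\d x$, defined on the even functions in $H^{1}(\gamma)$.

Given $\epsilon>0$, define $t$ by $\epsilon^{2}=2(e^{2t}-1)$. For $E\in\X$, put
$$U_{E}=\Phi^{-1}(T_{t}1_{E}),\qquad w_{E}=\Phi(U_{E}/\sqrt{2}).$$
In particular, $w_{\emptyset}=0$ and $w_{\R^{n}}=1$. The first inequality in \eqref{BL} gives $|\nabla w_{E}|\leq J(w_{E})/\epsilon$. Also $J(w_{E})^{2}=(2\pi)^{-1/2}J(T_{t}1_{E})$. So the second inequality gives
$$\mathcal{E}_{\epsilon}(w_{E})\leq\frac{1}{\epsilon}\int J(w_{E})^{2}\gamma\,\d x\leq\frac{P(E)}{2\sqrt{\pi}}.$$
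By dominated convergence, the map $E\mapsto w_{E}$ is continuous from $\X$ to $H^{1}(\gamma)$. The image of $\mathcal{C}$ is therefore connected. Components of open subsets of a Hilbert space are path connected, so the mountain pass level of $\mathcal{E}_{\epsilon}$ between $0$ and $1$ is at most $\sigma_{W}c'$.

\textbf{Step 2.} We find critical points. The mountain pass level is bounded away from zero as $\epsilon\to0$. To see this, truncate a path so that it takes values in $[0,1]$, and let $\Psi(s)=\int_{0}^{s}\sqrt{2W}$. Some $w$ on the path has $\int\Psi(w)\gamma=\sigma_{W}/2$. If $\mathcal{E}_{\epsilon}(w)\leq1$ and $\epsilon$ is small, then $\Psi(w)$ is close to $\{0,\sigma_{W}\}$ outside a set of small measure. The Gaussian Poincar\'e inequality in $L^{1}$ then bounds $\int|\nabla\Psi(w)|\gamma\leq\mathcal{E}_{\epsilon}(w)$ from below.

The embedding $H^{1}(\gamma)\subseteq L^{2}(\gamma)$ is compact, and $W''$ is bounded. So $\mathcal{E}_{\epsilon}$ is $C^{2}$ and coercive, it has Fredholm Hessian, and it satisfies the Palais--Smale condition. The mountain pass theorem with its Morse index bound \cite[Chapter 10]{Gho93} gives an even critical point $w_{\epsilon}$ at that level, of index at most one among even functions. Testing its equation with $(w_{\epsilon}-1)^{+}$ and $(-w_{\epsilon})^{+}$ shows that $0\leq w_{\epsilon}\leq1$.

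For a vector field $X$ with compact support, criticality gives
$$\int\Big[e_{\epsilon}(w_{\epsilon})\big(\mathrm{div}X-\langle x,X\rangle\big)-\epsilon\langle DX\,\nabla w_{\epsilon},\nabla w_{\epsilon}\rangle\Big]\gamma\,\d x=0.$$
Taking $X$ to be $x$ times a radial cutoff, we get $\int|x|^{2}e_{\epsilon}(w_{\epsilon})\gamma\leq C(n)\,\mathcal{E}_{\epsilon}(w_{\epsilon})$. So no energy escapes to infinity.

\textbf{Step 3.} We let $\epsilon\to0$. Regard $w_{\epsilon}$ as a function on $\R^{n}\times(\R/\mathbb{Z})$, with the metric $\d x^{2}+\gamma(x)^{2}\d\vartheta^{2}$. It is a critical point of the usual Allen--Cahn energy there. By Theorem \ref{AC}, a subsequence converges to a nonzero integral varifold in $\R^{n}$, which is stationary for the Gaussian area and has Gaussian area at most $c'$. The limit set $E$ is symmetric.

Let $U_{1},U_{2}\subseteq\R^{n}$ be disjoint symmetric open sets. By the index bound, $w_{\epsilon}$ is stable for even variations in one of them. It is then stable for all variations over that set, since a test function $\phi$ can be replaced by
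$$\Big(\int\big(\phi(x,\vartheta)^{2}+\phi(-x,\vartheta)^{2}\big)\,\d\vartheta\Big)^{1/2}.$$
Passing to subsequences in Theorem \ref{AC}, we draw two conclusions. First, apart from at most one antipodal pair of points, the singular set $Z$ of the limit has dimension at most $n-8$. Second, its regular part $\Sigma$ satisfies $H=u$ and has the following property.
\begin{itemize}
\item[($*$)] There are no two even functions on $\Sigma$ with disjoint compact supports and $Q>0$.
\end{itemize}
The monotonicity formula gives local area bounds, so the cutoffs \eqref{cutoff} are available.

Since $\mathcal{H}^{m-1}(Z)=0$, each component of $\Sigma$ is itself stationary. By Huisken's monotonicity formula, its Gaussian area is at least that of a hyperplane through the origin, namely $(2\pi)^{-1/2}$. But $c'<e^{-1/2}<2(2\pi)^{-1/2}$. So $\Sigma$ is connected and has multiplicity one. It follows that $\Sigma$ bounds the symmetric set $E$. In particular, $\Sigma$ is orientable, $u$ is even, and $\Sigma$ is not a hyperplane.

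\textbf{Step 4.} We show that $\Sigma$ cannot exist. Recall that $Lu=2u$.

\textbf{Case 1.} Assume that $u$ changes sign. By \eqref{ibp} and \eqref{cutoff}, we have $Q(\eta_{j}u^{+})>0$ and $Q(\eta_{j}(-u)^{+})>0$ for large $j$. These inequalities persist if $\pm u$ is replaced by $\pm u-\delta'$ for small $\delta'>0$. This contradicts ($*$).

\textbf{Case 2.} Assume that $u$ has one sign and is not identically zero. By Theorem \ref{zhu}(1), $\Sigma$ is a round shrinking cylinder. Its Gaussian area is $c_{k}\geq c_{n}>c'$, a contradiction.

\textbf{Case 3.} Assume that $u\equiv0$. Then the varifold is a minimal cone other than a hyperplane. If $m=2$, its link is a smooth embedded geodesic, which is impossible. So $m\geq3$. By Theorem \ref{zhu}(2), there is a nonzero $\phi$ with
$$\int_{M}(|A|^{2}\phi^{2}-|\nabla\phi|^{2})\geq(m-2)\int_{M}\phi^{2}.$$
Symmetrizing as in Step 3, we may assume that $\phi$ is even. For a function $\psi$ of the radius, $Q(\phi\psi)$ is at least a positive multiple of
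$$q(\psi)=\int_{0}^{\infty}\Big[\Big(1+\frac{m-2}{r^{2}}\Big)\psi^{2}-(\psi')^{2}\Big]r^{m-1}e^{-r^{2}/2}\,\d r.$$
If $m=3$ or $m=4$, then $m-2$ exceeds the Hardy constant $(m-2)^{2}/4$. So $q$ takes positive values on infinitely many disjoint intervals near $0$, contradicting ($*$).

If $m\geq5$, let $\psi=r-(m-2)/r$. It solves
$$\psi''+\Big(\frac{m-1}{r}-r\Big)\psi'+\Big(1+\frac{m-3}{r^{2}}\Big)\psi=0.$$
Integrating by parts on each of its two nodal intervals gives
$$q\big((\pm\psi)^{+}\big)=\int_{0}^{\infty}\big((\pm\psi)^{+}\big)^{2}r^{m-3}e^{-r^{2}/2}\,\d r>0.$$
The boundary term at radius $r$, and the cost of cutting off there, are $O(r^{m-4})$ as $r\to0$. So both functions can be approximated by functions with disjoint compact supports. This again contradicts ($*$).
\end{proof}

\section{Optimal Balls Remain Optimal at Smaller Volumes}\label{secprop}

In this section we prove Theorem \ref{prop}, and we assume its hypothesis throughout. Let $a=F_{n}(\sqrt{n-1})$. This is the maximum point of $I_{n}$, and $a<1/2$ by \eqref{skew}. For $z\geq0$, define
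$$b(z)=I_{n}\big(\max(1-z,a)\big),\qquad b(0)=0.$$
The function $b$ is concave, nondecreasing, $C^{1}$ on $(0,\infty)$, and bounded by $c_{n}$. The ratio $b(z)/z$ decreases strictly from $\infty$ to $0$. So for each $z>0$, the function $\theta\mapsto\theta\,b(z/\theta)$ increases strictly from $0$ to $\infty$.

For $E\in\X$ with $V(E)<1$ and $0<P(E)<\infty$, let $\Theta(E)$ be the unique $\theta>0$ such that
$$P(E)=\theta\,b\Big(\frac{1-V(E)}{\theta}\Big).$$
Put $\Theta(\emptyset)=0$, and $\Theta(E)=\infty$ if $P(E)=\infty$. Then $\Theta$ is lower semicontinuous on $\{V<1\}$, and $P\leq c_{n}\Theta$. Also, $\Theta(E)<1$ exactly when $P(E)<b(1-V(E))$.

\begin{lemma}\label{connect}
Suppose $V(\Omega)\leq v^{*}$ and $\Theta(\Omega)<1$. Then there is $c<c_{n}$ such that $\Omega$ and $\emptyset$ lie in a connected subset of $\{P\leq c\}$.
\end{lemma}

\begin{proof}
Let
$$\mathcal{S}=\{E\in\X\colon V(E)\leq v^{*},\ \Theta(E)\leq\Theta(\Omega)\}.$$
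This set is compact, and $P\leq c_{n}\Theta(\Omega)<c_{n}$ on it. By the hypothesis of Theorem \ref{prop}, no element of $\mathcal{S}$ has volume $v^{*}$.

Suppose $\Omega$ and $\emptyset$ lie in different components of $\mathcal{S}$. Since $\mathcal{S}$ is a compact metric space, it has a relatively open and closed subset $\mathcal{U}$ that contains $\Omega$ but not $\emptyset$. Let $E$ minimize $\Theta$ on $\mathcal{U}$, and let $\theta=\Theta(E)\in(0,1)$.

If $E'\in\X$ is close enough to $E$ and $\Theta(E')<\theta$, then $E'$ lies in $\mathcal{S}$, and hence in $\mathcal{U}$. This is impossible. So all $E'$ near $E$ satisfy
$$P(E')\geq\beta(V(E')),\qquad\beta(v)=\theta\,b\big((1-v)/\theta\big),$$
with equality at $E$. Thus $E$ is a local minimizer. Since $\beta$ is $C^{1}$, its multiplier is $\mu=-\beta'(V(E))\geq0$.

If $\mu=0$, then $\beta$ is constant to the left of $V(E)$. So a constant function supports $E$, with $\kappa=0$. This contradicts the last assertion of Lemma \ref{second}.

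If $\mu>0$, then $\beta=I_{n,\theta}$ near $V(E)$. Theorem \ref{rigid} gives $\theta=1$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prop}]
Suppose $V(\Omega)=v\in[1/2,v^{*})$ and $P(\Omega)<I_{n}(v)$. Since
$$I_{n}(v)=b(1-v)\leq b(v),$$
Lemma \ref{connect} applies both to $\Omega$ and to $\Omega^{c}$. Complementation is an isometry of $\X$ that preserves $P$. So for some $c<c_{n}$, the set $\Omega$ is connected in $\{P\leq c\}$ both to $\emptyset$ and to $\R^{n}$. This contradicts Theorem \ref{width}. Hence $\I_{n}=I_{n}$ on $[1/2,v^{*}]$.

If $1/2<v<v^{*}$, then $I_{n}$ supports every minimizer of volume $v$, with $\mu>0$. By Theorem \ref{rigid}, the minimizer is the ball.

Finally, let $\Omega$ be a minimizer of volume $1/2$. Replacing $\Omega$ by $\Omega^{c}$ if necessary, we may assume that its multiplier satisfies $\mu\geq0$. Choose a symmetric variation $\Omega_{s}$ with $V(\Omega_{s})=1/2+s$. Then
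$$P(\Omega_{s})=I_{n}(1/2)-\mu s+O(s^{2}).$$
Let $\mu_{0}=-I_{n}'(1/2)>0$. Considering $s>0$, we get $\mu\leq\mu_{0}$.

Suppose $\mu<\mu_{0}$. For small $s_{0}>0$, both $\Omega_{-s_{0}}$ and $\Omega_{s_{0}}^{c}$ have volume $1/2-s_{0}$ and surface area less than $I_{n}(1/2-s_{0})$. So Lemma \ref{connect} applies to both. Since $I_{n}(1/2)<c_{n}$, the path $(\Omega_{s})_{|s|\leq s_{0}}$ lies in $\{P\leq c\}$ for some $c<c_{n}$. This contradicts Theorem \ref{width}.

Therefore $\mu=\mu_{0}$, and the restriction of $I_{n}$ to $[1/2,v^{*}]$ supports $\Omega$. By Theorem \ref{rigid}, $\Omega$ is the ball.
\end{proof}

\section{Every Cylinder is Best for Some Volume}\label{secorder}

In this section we prove \eqref{skew} and Theorem \ref{order}. We use the change of variables behind Temme's expansion of the incomplete gamma function \cite{Tem79}. Define an increasing function $y\colon\R\to(0,\infty)$ by
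$$\eta^{2}=\frac{y(\eta)^{2}-1}{2}-\log y(\eta),\qquad y(0)=1.$$

\begin{lemma}\label{ylem}
We have $y'(0)=1$ and $y''(0)=1/3$. For all $\eta$, we have $y''>0$ and $y'''\geq-5/9$. For $\eta\geq0$, we have $y'''\leq0$.
\end{lemma}

\begin{proof}
Put $z=y^{2}$. Then $(y')^{2}=2\Xi(y)$, where
$$\Xi=\frac{z(z-1-\log z)}{(z-1)^{2}},\qquad y''=\Xi'(y)=2y\,\frac{(z+1)\log z-2(z-1)}{(z-1)^{3}}>0.$$
This gives the values at $0$. It also shows that $y'\leq1$ for $\eta\leq0$, and that $y'<\sqrt{2}$ everywhere.

Next, $y'''=\Xi''(y)\,y'$. With $p=3z^{2}+8z+1$, we have $-\Xi''=R_{1}(z)/R_{2}(z)$, where
$$R_{1}=\log z-\frac{4(z-1)(2z+1)}{p},\qquad R_{2}=\frac{(z-1)^{4}}{2p}.$$
Both functions vanish at $z=1$, and
$$R_{1}'=\frac{(z-1)^{3}(9z-1)}{zp^{2}},\qquad R_{2}'=\frac{3(z-1)^{3}(z^{2}+5z+2)}{p^{2}}.$$
By Cauchy's mean value theorem, there is $\zeta$ between $1$ and $z$ such that
$$-\Xi''=\frac{9\zeta-1}{3\zeta(\zeta^{2}+5\zeta+2)}.$$
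This quantity is at most $5/9$ for all $\zeta>0$, since $25\zeta^{2}-17\zeta+3>0$. It lies in $(0,1/3]$ for $\zeta\geq1$. The bounds on $y'$ complete the proof.
\end{proof}

Let $k>1$ and $\epsilon=(k-1)^{-1/2}$. Substitute $r=y(\epsilon\sigma)/\epsilon$. Then $f_{k}(r)=c_{k}e^{-\sigma^{2}}$, and
$$f_{k}(r)\,\d r=c_{k}\,\phi(\sigma,\epsilon)\,\d\sigma,\qquad\phi(\sigma,\epsilon)=y'(\epsilon\sigma)e^{-\sigma^{2}}.$$
Therefore
\begin{equation}\label{Itau}
\log I_{k}(v)=\log c_{k}-\tau^{2},
\end{equation}
where $\tau=\tau(\epsilon,v)$ is defined by
\begin{equation}\label{taudef}
(1-v)\int_{-\infty}^{\tau}\phi\,\d\sigma=v\int_{\tau}^{\infty}\phi\,\d\sigma.
\end{equation}
These formulas extend smoothly to $\epsilon=0$, where they give $\lim_{k\to\infty}I_{k}=\sqrt{2}\,J$.

Since $y'$ is increasing, $\{\sigma>s\}$ has more mass than $\{\sigma<-s\}$ for each $s\geq0$. Taking $s=0$ gives the first part of \eqref{skew}, and it shows that $\tau\geq0$ when $v\geq1/2$. Taking general $s$ shows that each nonempty superlevel set of $I_{k}$ is an interval $[p_{1},1-p_{2}]$ with $p_{1}\leq p_{2}$. This gives the second part of \eqref{skew}. For $k=1$ both parts are clear, since $I_{1}$ is decreasing.

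\begin{lemma}[\embolden{Single Crossing}]\label{cross}
If $1\leq k<l$, $v\geq1/2$ and $I_{k}(v)=I_{l}(v)$, then $I_{k}'(v)<I_{l}'(v)$.
\end{lemma}

\begin{proof}
Let $r_{k}$ and $r_{l}$ be the two radii. Let $\mu_{k}=-I_{k}'(v)$ and $\mu_{l}=-I_{l}'(v)$. Both are positive by \eqref{skew}. Suppose $\mu_{k}\leq\mu_{l}$, and define $r$ by $r-(k-1)/r=\mu_{l}$. Then $r_{k}\leq r<r_{l}$. The ratio $(1-F_{k})/f_{k}$ is decreasing, since $f_{k}$ is log-concave. So by \eqref{tail},
$$\frac{1-v}{I_{k}(v)}\geq\frac{1-F_{k}(r)}{f_{k}(r)}=h_{\mu_{l}}(r)>h_{\mu_{l}}(r_{l})=\frac{1-v}{I_{l}(v)}.$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{logconv}
For each $v\in[0.5,0.5634]$, the function $\log I_{k}(v)$ is strictly convex in $\epsilon\in[0,1/3]$.
\end{lemma}

\begin{proof}
For $\alpha>0$ we have
$$\partial_{\epsilon}^{2}\arctan(\alpha\epsilon^{2})=\frac{2\alpha(1-3\alpha^{2}\epsilon^{4})}{(1+\alpha^{2}\epsilon^{4})^{2}}\geq2\alpha(1-5\alpha^{2}\epsilon^{4}).$$
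The integrals of $s$ and $s^{3}$ against $\d s/(e^{2\pi s}+1)$ over $(0,\infty)$ are $1/48$ and $7/1920$. So \eqref{binet} gives
\begin{equation}\label{cbound}
\partial_{\epsilon}^{2}\log c_{k}\geq\frac{1}{6}-\frac{7}{12}\epsilon^{4}>0.159.
\end{equation}

We now bound $\partial_{\epsilon}^{2}(\tau^{2})$. At $\epsilon=0$ we have $0\leq\tau<0.113$. Suppose for the moment that $\tau\leq0.19$. Then $\phi(\tau,\epsilon)\geq e^{-\tau^{2}}\geq1/1.037$. Differentiating \eqref{taudef} gives
$$\phi(\tau,\epsilon)\,\tau_{\epsilon}=v\int_{\tau}^{\infty}\sigma y''(\epsilon\sigma)e^{-\sigma^{2}}\d\sigma-(1-v)\int_{-\infty}^{\tau}\sigma y''(\epsilon\sigma)e^{-\sigma^{2}}\d\sigma.$$
By Lemma \ref{ylem},
$$\frac13-\frac59\eta\leq y''\leq\frac13\quad\text{for }\eta\geq0,\qquad0<y''\leq\frac13+\frac59|\eta|\quad\text{for }\eta\leq0.$$
The only negative contribution to $\phi\,\tau_{\epsilon}$ comes from $[0,\tau]$, and its size is less than $0.004$. The interval $[\tau,1]$ contributes more than $0.02$. Hence
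$$0\leq\tau_{\epsilon}\leq1.037\Big(\frac{1}{6}+\frac{1}{2}\cdot\frac{5}{9}\cdot\frac{\sqrt{\pi}}{4}\cdot\frac{1}{3}\Big)<0.22.$$
Since $0.113+0.22/3<0.19$, a continuity argument shows that $\tau\leq0.19$ for all $\epsilon\leq1/3$.

Differentiating \eqref{taudef} a second time gives
$$\phi\,\tau_{\epsilon\epsilon}+\phi_{\sigma}\tau_{\epsilon}^{2}+2\phi_{\epsilon}\tau_{\epsilon}=v\int_{\tau}^{\infty}\sigma^{2}y'''(\epsilon\sigma)e^{-\sigma^{2}}\d\sigma-(1-v)\int_{-\infty}^{\tau}\sigma^{2}y'''(\epsilon\sigma)e^{-\sigma^{2}}\d\sigma,$$
where $\phi$ and its derivatives on the left are evaluated at $\sigma=\tau$. There $\phi_{\epsilon}\geq0$ and $\phi_{\sigma}\geq-2\tau\phi$. So by Lemma \ref{ylem},
$$\tau_{\epsilon\epsilon}\leq1.037\cdot\frac{1}{2}\cdot\frac{5}{9}\Big(\frac{\sqrt{\pi}}{4}+\frac{0.19^{3}}{3}\Big)+2(0.19)(0.22)^{2}<0.15.$$
It follows that
$$\partial_{\epsilon}^{2}(\tau^{2})\leq2(0.22)^{2}+2(0.19)(0.15)<0.154.$$
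We conclude by \eqref{Itau} and \eqref{cbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
By Lemma \ref{cross}, $I_{k}-I_{k+1}$ has at most one zero in $[1/2,1)$, and it passes from positive to negative there. It remains to show that the zeros exist and to order them.

For small $k$ we evaluate the profiles directly, using $F_{1}=2\Phi-1$, $F_{2}(r)=1-e^{-r^{2}/2}$, and $F_{k+2}(r)=F_{k}(r)-f_{k+2}(r)/r$. Each profile value below is correct to within one unit in its last digit.
$$
\begin{array}{c|l|lll}
k&s_{k}&I_{k-1}(s_{k})&I_{k}(s_{k})&I_{k+1}(s_{k})\\ \hline
1&0.75&&0.4117&0.4163\\
2&0.67&0.4965&0.4914&0.4925\\
3&0.63&0.5218&0.5209&0.5212\\
4&0.61&0.53315&0.53292&0.53311\\
5&0.595&0.54084&0.54073&0.54081\\
6&0.585&0.54539&0.54533&0.54538\\
7&0.578&0.548300&0.548270&0.548302\\
8&0.572&0.550616&0.550596&0.550616\\
9&0.5673&0.552308&0.552294&0.552308\\
10&0.5634&0.553629&0.553619&0.553630
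\end{array}
$$
In each row, $I_{k}(s_{k})$ is the smallest value. So $v_{k}$ exists and $s_{k+1}<v_{k}<s_{k}$ for $1\leq k\leq9$.

Now let $k\geq10$, so that $\epsilon\leq1/3$. At $v=1/2$, the derivative of \eqref{Itau} vanishes at $\epsilon=0$. Lemma \ref{logconv} then gives $I_{k}(1/2)>I_{k+1}(1/2)$. At $v=s_{10}$, the inequality $I_{10}<I_{11}$ and Lemma \ref{logconv} give $I_{k}(s_{10})<I_{k+1}(s_{10})$. So $v_{k}$ exists and lies in $(1/2,s_{10})$.

Finally, $I_{k+1}(v_{k+1})=I_{k+2}(v_{k+1})$, so strict convexity gives $I_{k}(v_{k+1})>I_{k+1}(v_{k+1})$. That is, $v_{k+1}<v_{k}$.
\end{proof}

\section{Proof of the Main Theorem}\label{secmain}

The next lemma is the only place where Theorem \ref{viana} is used.

\begin{lemma}\label{limit}
For all $n\geq1$ and $v\geq1/2$, we have $\I_{n}(v)\geq\inf_{k}I_{k}(v)$, where the infimum is over all positive integers.
\end{lemma}

\begin{proof}
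Let $\Omega\subseteq\R^{n}$ be symmetric, with volume $v$ and finite surface area. By truncating, mollifying with an even kernel and taking level sets, we can approximate $\Omega$ in volume and surface area by bounded smooth symmetric sets.

Lift such a set to the sphere of radius $\sqrt{d}$ in $\R^{d}$, using the projection onto the first $n$ coordinates. Give the sphere its normalized measure. The projection is $1$-Lipschitz, and the density of the projected measure converges to $\gamma$ locally uniformly as $d\to\infty$. So a diagonal argument gives antipodally symmetric sets $\Omega_{d}$ whose measures tend to $v$, and whose perimeters have upper limit at most $P(\Omega)$.

By Theorem \ref{viana}, the perimeter of $\Omega_{d}$ is at least that of a tube $\{x_{1}^{2}+\cdots+x_{k}^{2}\leq r^{2}\}$ of the same measure, for some $1\leq k=k(d)\leq d-1$. The distance $s$ from the core of this tube has a log-concave probability density proportional to
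$$\sin^{k-1}(s/\sqrt{d})\,\cos^{d-k-1}(s/\sqrt{d}).$$
The perimeter of the tube is the value of this density at the appropriate quantile. After passing to a subsequence, one of three cases occurs.

If $k$ is constant, then the densities converge to $f_{k}$, and the perimeters converge to $I_{k}(v)$.

If $j=d-k$ is constant, then the same argument applies to the complement. The perimeters converge to $I_{j}(1-v)$, which is at least $I_{j}(v)$ by \eqref{skew}.

If both $k$ and $d-k$ tend to infinity, then the second derivative of the logarithm of the density tends to $-2$, uniformly at bounded distance from the mode. By log-concavity, the recentered densities converge to $\pi^{-1/2}e^{-s^{2}}$. The perimeters converge to $\sqrt{2}\,J(v)=\lim_{j\to\infty}I_{j}(v)$.

In every case, $P(\Omega)\geq\inf_{k}I_{k}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=1$ the result is elementary \cite[Appendix A]{BCJ26}. For $n=2$, every minimizer is a disk, a strip, or the complement of one of these \cite[Theorem 1.2]{Mil26}. The result then follows from Theorem \ref{order} and \eqref{skew}, whose second inequality is strict for $v>1/2$ by the same proof. So let $n\geq3$, and put $v_{0}=1$.

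Let $1\leq k\leq n-1$ and $v_{k}\leq v<v_{k-1}$. By Theorem \ref{order}, $\inf_{j}I_{j}(v)=I_{k}(v)$. This value is attained by a cylinder in $\R^{n}$, so Lemma \ref{limit} gives $\I_{n}(v)=I_{k}(v)$. If $v>v_{k}$, then $I_{k}$ supports every minimizer of volume $v$, with $\mu>0$. By Theorem \ref{rigid}, the minimizer is a rotation of $B_{r}^{k}\times\R^{n-k}$.

In particular,
$$\I_{n}(v_{n-1})=I_{n-1}(v_{n-1})=I_{n}(v_{n-1}),$$
and $v_{n-1}>1/2$. So Theorem \ref{prop} applies with $v^{*}=v_{n-1}$. It covers the remaining volumes $1/2\leq v<v_{n-1}$.
\end{proof}

\end{document}
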